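\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Embedding partial spreads, partial planes and orthogonal partial latin squares in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, over any finite field, every family of pairwise trivially intersecting subspaces of a finite vector space embeds linearly in a finite semifield spread. It follows that, for every prime $p$, every finite partial plane embeds in a projective plane whose order is a power of $p$, and every set of mutually orthogonal partial latin squares embeds in a complete set of mutually orthogonal latin squares whose order is a power of $p$. The statement about planes was recently established for $p=2$.
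\end{abstract}

\section{Introduction and Definitions}

Throughout, $[n]=\{0,1,\dots,n-1\}$, $q$ is a prime power and $\Fq$ is the field with $q$ elements. A {\em partial latin square} of order $n$ is an array, with rows and columns indexed by $[n]$, in which each cell is empty or holds a symbol of $[n]$, and no symbol is repeated in a row or column. It is a {\em latin square} if no cell is empty. Partial latin squares $P_1,\dots,P_k$ of order $n$ are {\em mutually orthogonal} if they have the same filled cells and no ordered pair of symbols appears twice when any two of them are superimposed. A set of $N-1$ mutually orthogonal latin squares of order $N$ is {\em complete}. We say that $P_1,\dots,P_k$ are {\em embedded} in such a set if it has distinct members $L_1,\dots,L_k$ such that $L_i$ agrees with $P_i$ on every filled cell of $P_i$.

A {\em partial plane} is a system of points and lines in which two distinct points lie on at most one line. An {\em embedding} of a partial plane in a projective plane is a pair of injections, one on points and one on lines, which preserves both incidence and non-incidence.

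\begin{example}{\rm
The addition table of the integers modulo $6$ has no orthogonal mate. It is also not a subsquare of any latin square arising from a finite Desarguesian plane, since such squares are isotopic to tables of elementary abelian groups. By Corollary \ref{cor:mols}, it is nevertheless a subsquare of a member of a complete set whose order is a power of $5$.}
\end{example}

Evans \cite{Evans} asked in 1960 whether orthogonal partial latin squares always have a finite embedding in orthogonal latin squares, and Lindner \cite{Lindner} showed that they do. Donovan and Yaz{\i}c{\i} \cite{DY} gave an embedding of order at most $16n^4$ for a pair of order $n$. For any fixed number of squares, an embedding of linear order follows from the completion theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}. Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY} showed that an embedded pair can be given any prescribed number of further orthogonal mates.

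Both \cite{DY} and \cite{DGY} point to the geometry behind these results: complete sets correspond to finite projective planes. The underlying question, associated with Evans, Welsh \cite{Welsh} and Erd\H{o}s \cite{Erdos}, is whether every finite partial plane embeds in a finite projective plane. Hall \cite{Hall} obtained an embedding in a possibly infinite plane, and Kalhoff \cite{Kalhoff} in a possibly infinite semifield plane. Moorhouse and Williford \cite{MW} obtained an embedding in a finite translation net. The question has very recently been answered in \cite{EEW}, where it is shown that every finite partial plane embeds in the plane over a finite semifield of characteristic $2$.

That theorem leaves open the possibility that some configuration is absent from every finite plane of odd order. Nor can a translation plane of even order contain a translation net of odd order together with its translations. In this paper we settle both matters by proving the following results.
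\begin{itemize}
\item[-] Every partial spread over $\Fq$ embeds $\Fq$-linearly in a finite semifield spread (Theorem \ref{thm:spread}). Thus every finite translation net embeds, with its translations, in a finite semifield plane.
\item[-] For every finite partial plane there is an integer $d$ such that the partial plane embeds in a semifield plane of order $q^d$, for every prime power $q$ (Theorem \ref{thm:plane}). In particular, every finite projective plane is a subplane of a finite semifield plane of each characteristic.
\item[-] Mutually orthogonal partial latin squares embed in a complete set of order $q^d$, for a suitable $d$ and every $q$ (Corollary \ref{cor:mols}).
\end{itemize}
To the best of our knowledge the first result is new for every $q$, and the other two are new for every odd $q$. The orders we obtain are doubly exponential in a polynomial in the size of the partial plane. We show in Section \ref{sc:general} that polynomial order cannot be attained with translation planes.

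The proofs use only linear algebra over finite fields, but several of the ideas have earlier sources. Obtaining a semifield from a space of matrices with no element of rank one is standard (see \cite{LP}). Our starting space uses the matrices from the lifting construction of Hiramine, Matsumoto and Oyama \cite{HMO} and Johnson \cite{Johnson}. The use of a chain of subfields and their trace maps as a source of free parameters follows the work of Kantor and Williams \cite{KW} in characteristic $2$. Iterative constructions of nonsingular spaces of $2\times2$ matrices, that is, of semifields two-dimensional over a nucleus, have recently been given by K\"olsch, Santonastaso and Zhou \cite{KSZ}; we make no comparison of isotopism classes with theirs. The trade in Section \ref{sc:trades} is similar in form to Kneser's passage from a lattice to a neighbouring lattice. The route from partial planes through translation nets is that of \cite{MW}.

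The remaining terminology is as follows. A {\em partial spread} is a finite family of subspaces of a finite vector space, any two of which meet only in $0$. We place no condition on their dimensions. A {\em spread} of a $2d$-dimensional space over $\Fq$ is a partial spread consisting of $q^d+1$ subspaces of dimension $d$, called its {\em components}. The vectors and the cosets of the components form an affine plane of order $q^d$. This plane and its projective completion are called {\em translation planes}.

Let $X,Y,Z$ be $d$-dimensional spaces over $\Fq$. A bilinear map $\circ:X\times Y\to Z$ is a {\em presemifield} of order $q^d$ if $x\circ y\neq0$ whenever $x\neq0$ and $y\neq 0$. In this case the subspaces
\begin{align}
S_\infty=\{0\}\times Z\quad\mbox{and}\quad S_y=\{(x,x\circ y)\mid x\in X\},\quad y\in Y,\label{eq:spread}
\end{align}
form a spread of $X\times Z$. It is called a {\em semifield spread}, and its plane is a {\em semifield plane}.

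\section{The basic construction}\label{sc:basic}

In this section we describe spaces of $2\times 2$ matrices whose singular elements are under control, and we show how to obtain presemifields from them.

Let $m\geq1$ and fix a chain of finite fields
\begin{align*}
F=K_0\supset K_1\supset\dots\supset K_m=\Fq,\qquad [K_i:K_{i+1}]=2.
\end{align*}
Let $T_i=\Tr_{F/K_i}$. Each $T_i$ is $K_i$-linear and maps onto $K_i$, and $T_j=\Tr_{K_i/K_j}T_i$ for $j\geq i$. In particular $T_i(t)$ determines $T_j(t)$ for all $j\geq i$, and if the former is zero then so is the latter. For $0\leq i<m$, we say that $t\in F$ has {\em depth} $i$ if
\begin{align*}
T_i(t)\neq0\quad\mbox{and}\quad T_{i+1}(t)=0.
\end{align*}
There are elements of every such depth, since $\Tr_{K_i/K_{i+1}}$ has a non-zero kernel.

Let $V$ be the space of $2\times2$ matrices over $F$. The form
\begin{align*}
\langle A,B\rangle&=\det(A+B)-\det A-\det B\\
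&=A_{11}B_{22}+A_{22}B_{11}-A_{12}B_{21}-A_{21}B_{12}
\end{align*}
is $F$-bilinear and non-degenerate, in every characteristic. Put
\begin{align*}
Q_i(A)=T_i(\det A)\quad\mbox{and}\quad\langle A,B\rangle_i=T_i(\langle A,B\rangle).
\end{align*}
Then $Q_i$ is a quadratic form on $V$ over $K_i$, and its polar form $\langle\ ,\ \rangle_i$ is non-degenerate. Let
\begin{align*}
E=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad\mbox{so that}\quad\langle E,A\rangle=A_{11}.
\end{align*}
A subspace of $V$ is {\em nonsingular} if its only singular matrix is $0$.

\begin{lemma}\label{lem:semifield}
Let $W$ be a nonsingular $\Fq$-subspace of $V$ with $|W|=|F|^2$. Let $X=Y=F^2$, regarded as spaces of column vectors, and let $Z=V/W$. Then
\begin{align}
x\circ y=xy^{\top}+W\label{eq:product}
\end{align}
is a presemifield of order $|F|^2$.
\end{lemma}

\begin{proof}
The map is $\Fq$-bilinear and $|X|=|Y|=|Z|=|F|^2$. If $x$ and $y$ are non-zero, then $xy^\top$ is a non-zero singular matrix, and so it is not in $W$.
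\end{proof}

We shall reach $W$ through a sequence of spaces of the same size which have fewer and fewer singular matrices. For $1\leq i\leq m$, call a $K_i$-subspace $L$ of $V$ {\em $i$-admissible} if it satisfies the following conditions.
\begin{itemize}
\item[C1.] $|L|=|F|^2$.
\item[C2.] $Q_i(A)=0$ for all $A\in L$.
\item[C3.] The set of singular matrices in $L$ is $K_{i-1}E$.
\end{itemize}
The next two lemmas provide the first and last steps of the sequence.

\begin{lemma}\label{lem:start}
There exists a $1$-admissible subspace.
\end{lemma}

\begin{proof}
Let $\kappa$ have depth $0$, and let $\bar u$ denote the conjugate of $u\in F$ over $K_1$. The matrices
\begin{align*}
\begin{pmatrix}0&u\\ \kappa\bar u&z\end{pmatrix},\qquad u,z\in F,
\end{align*}
form a $K_1$-subspace of size $|F|^2$. The determinant is $-\kappa u\bar u$. It is sent to $0$ by $T_1$, since $u\bar u\in K_1$, and it vanishes exactly when $u=0$.
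\end{proof}

\begin{lemma}\label{lem:finish}
Let $L$ be $m$-admissible. Then every nonsingular $\Fq$-subspace of $L$ is contained in a nonsingular $\Fq$-subspace $W$ of $V$ with $|W|=|F|^2$.
\end{lemma}

\begin{proof}
Let $B_1,B_2$ be a basis of $K_{m-1}E$ over $\Fq$. The given subspace meets $K_{m-1}E$ only in $0$, so it lies in an $\Fq$-subspace $U$ with $L=U\oplus K_{m-1}E$. By Condition C3, $U$ is nonsingular.

By non-degeneracy there are $D_1,D_2\in V$ such that $\langle D_j,A\rangle_m=0$ for all $A\in U$, and $\langle D_j,B_k\rangle_m$ is $1$ if $j=k$ and $0$ otherwise. For $\alpha,\beta,\gamma\in\Fq$ put
\begin{align*}
D_1'=D_1+\alpha B_1,\qquad D_2'=D_2+\beta B_1+\gamma B_2.
\end{align*}
Since $Q_m$ vanishes on $L$, for all $A\in U$ and $\lambda,\mu\in\Fq$ we have
\begin{align*}
Q_m(A+\lambda D_1'+\mu D_2')=Q_m(\lambda D_1+\mu D_2)+\alpha\lambda^2+\beta\lambda\mu+\gamma\mu^2.
\end{align*}
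Choose $\alpha,\beta,\gamma$ so that the right hand side is an irreducible quadratic form in $\lambda,\mu$ over $\Fq$. If $A+\lambda D_1'+\mu D_2'$ is singular, then $\lambda=\mu=0$, and hence $A=0$. Therefore the sum $W=U+\Fq D_1'+\Fq D_2'$ is direct and nonsingular, and $|W|=q^2|U|=|L|=|F|^2$.
\end{proof}

\section{Orthogonal trades in $L$}\label{sc:trades}

A linear relation among products in \eqref{eq:product} holds precisely when a certain matrix lies in $W$. So we need to be able to place prescribed matrices in $W$. We do this one matrix at a time, by a trade which keeps the part of $L$ orthogonal to the new matrix and replaces the rest. Each trade uses one step of the chain of fields.

For $1\leq i<m$, we say that $C\in V$ has {\em level} $i$ if $\det C$ has depth $i$ and $C_{11}$ has depth $i-1$. There are matrices of every such level: if $t$ has depth $i-1$ and $t'$ has depth $i$, take the diagonal matrix with entries $t$ and $t'/t$.

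\begin{lemma}\label{lem:trade}
Let $1\leq i<m$, let $L$ be $i$-admissible and let $C$ have level $i$. Then there is an $(i+1)$-admissible subspace $L'$ which contains both $C$ and
\begin{align*}
M=\{A\in L\mid\langle A,C\rangle_i=0\}.
\end{align*}
\end{lemma}

\begin{proof}
For $t\in K_{i-1}$ we have
\begin{align*}
\langle tE,C\rangle_i=T_i(tC_{11})=\Tr_{K_{i-1}/K_i}\bigl(t\,T_{i-1}(C_{11})\bigr).
\end{align*}
Because $C_{11}$ has depth $i-1$, this is a non-zero $K_i$-linear function of $t$ which vanishes at $t=1$. Its kernel is therefore $K_i$. It follows that $|M|=|L|/|K_i|$ and, by Condition C3, that the set of singular matrices in $M$ is $K_iE$. It also follows that we can choose $B\in K_{i-1}E\subseteq L$ with
\begin{align*}
\langle B,C\rangle_i=c,\quad\mbox{where }c=Q_i(C).
\end{align*}
Because $\det C$ has depth $i$, we have $c\neq0$ and $\Tr_{K_i/K_{i+1}}(c)=0$.

Let $\bar u$ denote the conjugate of $u\in K_i$ over $K_{i+1}$, and define
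\begin{align*}
L'=\{A+(\bar u-u)B+uC\mid A\in M,\ u\in K_i\}.
\end{align*}
This is the image of $M\times K_i$ under a $K_{i+1}$-linear map. Taking $u=0$ shows that $M\subseteq L'$, and taking $A=0$, $u=1$ shows that $C\in L'$. The matrix $A+(\bar u-u)B$ lies in $L$, where $Q_i$ vanishes. Hence
\begin{align}
Q_i\bigl(A+(\bar u-u)B+uC\bigr)=u(\bar u-u)c+u^2c=c\,u\bar u.\label{eq:norm}
\end{align}

If $A+(\bar u-u)B+uC$ is singular, then \eqref{eq:norm} gives $u=0$. So the singular matrices in $L'$ are those in $M$, and they form $K_iE$. This is Condition C3 for $L'$. The same argument shows that the map from $M\times K_i$ has trivial kernel, so $|L'|=|M||K_i|=|F|^2$, which is Condition C1. Finally $u\bar u\in K_{i+1}$, so applying $\Tr_{K_i/K_{i+1}}$ to \eqref{eq:norm} gives $0$. Thus $Q_{i+1}$ vanishes on $L'$, which is Condition C2.
\end{proof}

If the prescribed matrices are pairwise orthogonal, then no trade removes a matrix inserted by an earlier one.

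\begin{corollary}\label{cor:many}
Let $m=h+\rho+1$, where $h,\rho\geq0$. Suppose that $C_1,\dots,C_\rho\in V$, that $C_j$ has level $h+j$, and that $\langle C_j,C_k\rangle_h=0$ whenever $j\neq k$. Then $C_1,\dots,C_\rho$ lie in a nonsingular $\Fq$-subspace $W$ with $|W|=|F|^2$.
\end{corollary}

\begin{proof}
Note that $\langle C_j,C_k\rangle_i=0$ for all $i\geq h$ and $j\neq k$. Start with the subspace of Lemma \ref{lem:start}, and apply Lemma \ref{lem:trade} with arbitrary matrices of levels $1,\dots,h$ to obtain an $(h+1)$-admissible subspace. Then apply the lemma with $C_1,\dots,C_\rho$ in turn. When $C_k$ is inserted, the matrices $C_1,\dots,C_{k-1}$ belong to $M$ and so are retained. We finish with an $m$-admissible subspace containing every $C_j$.

By Lemma \ref{lem:finish} it is enough to check that the $\Fq$-span of the $C_j$ is nonsingular. Let $A=\lambda_1C_1+\dots+\lambda_kC_k$, with all $\lambda_j\in\Fq$ and $\lambda_k\neq0$. For $j<k$ we have $Q_{h+k}(C_j)=0$, since $\det C_j$ has depth $h+j$. Using orthogonality,
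\begin{align*}
Q_{h+k}(A)=\lambda_k^2\,Q_{h+k}(C_k)\neq0,
\end{align*}
and so $\det A\neq0$.
\end{proof}

\section{General embedding}\label{sc:general}

Let $n,s\geq1$ and let $R$ be a linear space of matrices $r=(r_{ab})$ over $\Fq$, where $a\in[n]$ and $b\in[s]$. We regard each $r\in R$ as a relation $\sum r_{ab}\,(x_a\circ y_b)=0$ which we would like to hold in a presemifield. We first show that this can be arranged under the following condition, and then verify the condition for the relations arising from a partial spread.
\begin{itemize}
\item[C4.] For every linear map $\xi:R\to\Fq$, the function $r\mapsto\xi(r)^2$ agrees on $R$ with a fixed $\Fq$-linear combination of the $2\times2$ minors of $r$.
\end{itemize}

\begin{theorem}\label{thm:cond}
Suppose that $R$ has dimension $\rho$ and satisfies Condition C4. Let $d$ be a power of $2$ with $d>2^{\rho+2}n^2s^2$. Then there are a presemifield $\circ:X\times Y\to Z$ of order $q^d$, linearly independent vectors $x_0,\dots,x_{n-1}\in X$ and linearly independent vectors $y_0,\dots,y_{s-1}\in Y$, all over $\Fq$, such that
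\begin{align}
\sum_{a,b}r_{ab}\,(x_a\circ y_b)=0\quad\mbox{for all }r\in R.\label{eq:relations}
\end{align}
\end{theorem}

\begin{proof}
Write $d=2^{h+\rho+2}$, so that $2^h>n^2s^2$. Take the chain of Section \ref{sc:basic} with $m=h+\rho+1$; then $|F|^2=q^d$. Choose $\theta$ with $F=K_h(\theta)$. Since $[F:K_h]=2^h$, the powers $\theta^e$ with $e\in[n^2s^2]$ are linearly independent over $K_h$.

We will use the following observation twice. Given fewer than $2^h$ elements $g$ of $F$ which are linearly independent over $K_h$, the values $T_h(\gamma g)\in K_h$ can be prescribed arbitrarily by a suitable choice of a non-zero $\gamma\in F$. Indeed, the prescribed values extend to a non-zero $K_h$-linear map $F\to K_h$, and every such map has the form $t\mapsto T_h(\gamma t)$.

Put $\phi=\theta^{n^2}$. For non-zero $\alpha,\gamma\in F$, to be chosen below, define
\begin{align*}
x_a=\begin{pmatrix}\alpha\theta^a\\ \alpha^{-1}\gamma\theta^{na}\end{pmatrix},\qquad
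y_b=\begin{pmatrix}\phi^b\\ \phi^{sb}\end{pmatrix},\qquad
\Phi(r)=\sum_{a,b}r_{ab}\,x_ay_b^\top.
\end{align*}
The first coordinates show that the $x_a$ are linearly independent over $\Fq$, as are the $y_b$. By direct computation and by the Cauchy--Binet formula, respectively,
\begin{align}
\Phi(r)_{11}&=\alpha\sum_{a,b}r_{ab}\,\theta^{a+n^2b},\label{eq:entry}\\
\det\Phi(r)&=\gamma\sum_{a<a',\ b<b'}(r_{ab}r_{a'b'}-r_{ab'}r_{a'b})\,g_{aa'bb'},\label{eq:det}
\end{align}
where
\begin{align*}
g_{aa'bb'}=(\theta^{a+na'}-\theta^{a'+na})(\phi^{b+sb'}-\phi^{b'+sb}).
\end{align*}
As $(a,a',b,b')$ runs over $[n]\times[n]\times[s]\times[s]$, the exponent $a+na'+n^2b+n^2sb'$ takes each value in $[n^2s^2]$ once. So each $g_{aa'bb'}$ in \eqref{eq:det} is a signed sum of four distinct powers of $\theta$, and no power occurs in two of them. These elements are therefore linearly independent over $K_h$. The same is true of the powers of $\theta$ in \eqref{eq:entry}.

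Let $r^{(1)},\dots,r^{(\rho)}$ be a basis of $R$, with coordinate functions $\xi_1,\dots,\xi_\rho$. For $0\leq j\leq\rho$ choose $t_j\in F$ of depth $h+j$. On $R$, each $\xi_j$ is a linear combination of the entries of $r$, and by Condition C4 each $\xi_j^2$ is a linear combination of the minors in \eqref{eq:det}. Applying the observation to \eqref{eq:entry} and to \eqref{eq:det}, we can therefore choose $\alpha$ and $\gamma$ so that, for all $r\in R$,
\begin{align*}
T_h(\Phi(r)_{11})&=\sum_{j=1}^\rho T_h(t_{j-1})\,\xi_j(r),\\
Q_h(\Phi(r))&=\sum_{j=1}^\rho T_h(t_j)\,\xi_j(r)^2.
\end{align*}

Put $C_j=\Phi(r^{(j)})$. Then $T_h((C_j)_{11})=T_h(t_{j-1})$ and $T_h(\det C_j)=T_h(t_j)$. Since $T_h$ determines all later traces, $C_j$ has level $h+j$. Also, for $j\neq k$,
\begin{align*}
\langle C_j,C_k\rangle_h=Q_h(C_j+C_k)-Q_h(C_j)-Q_h(C_k)=0.
\end{align*}
By Corollary \ref{cor:many}, $\Phi(R)$ is contained in a nonsingular $\Fq$-subspace $W$ of size $|F|^2$. The presemifield of Lemma \ref{lem:semifield} then satisfies \eqref{eq:relations}.
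\end{proof}

Now let $U_0,\dots,U_{s-1}$ be a partial spread of $\Fq^n$. Writing $r_b$ for column $b$ of an $n\times s$ matrix $r$, define
\begin{align}
R=\Bigl\{r\ \Bigm|\ r_b\in U_b\mbox{ for all }b\in[s],\mbox{ and }\sum_{b}r_b=0\Bigr\}.\label{eq:R}
\end{align}

\begin{lemma}\label{lem:minors}
The space $R$ in \eqref{eq:R} satisfies Condition C4.
\end{lemma}

\begin{proof}
Let $\cal M$ be the space of functions on $R$ spanned by the $2\times2$ minors. Let $f,g:\Fq^n\to\Fq$ be linear, and let $b\neq b'$. Since $U_b\cap U_{b'}=\{0\}$, there is a linear map $f':\Fq^n\to\Fq$ which agrees with $f$ on $U_b$ and vanishes on $U_{b'}$. For $r\in R$,
\begin{align*}
f(r_b)g(r_{b'})=f'(r_b)g(r_{b'})-g(r_b)f'(r_{b'}).
\end{align*}
The right hand side is an alternating bilinear function of two columns, so it is a linear combination of minors. Hence $f(r_b)g(r_{b'})\in\cal M$. Since the columns sum to zero, we also have
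\begin{align*}
f(r_b)g(r_b)=-\sum_{b'\neq b}f(r_b)g(r_{b'})\in\cal M.
\end{align*}
Thus $\cal M$ contains every product of two entries of $r$, and so it contains every quadratic form on $R$.
\end{proof}

\begin{theorem}\label{thm:spread}
Let $U_0,\dots,U_{s-1}$ be a partial spread of $\Fq^n$ and let $\sigma=\sum_b\dim U_b$. Let $d$ be a power of $2$ with $d>2^{\sigma+2}n^2s^2$. Then there are a semifield spread of $\Fq^{2d}$ and an injective $\Fq$-linear map $\iota:\Fq^n\to\Fq^{2d}$ which takes $U_0,\dots,U_{s-1}$ into distinct components.
\end{theorem}

\begin{proof}
The space $R$ in \eqref{eq:R} has dimension at most $\sigma$, so by Lemma \ref{lem:minors} we may apply Theorem \ref{thm:cond} to it. Let $x:\Fq^n\to X$ be the linear map sending the unit vector $e_a$ to $x_a$. It is injective. Define a map $z$ from $U_0+\dots+U_{s-1}$ to $Z$ by
\begin{align*}
z\Bigl(\sum_bu_b\Bigr)=\sum_bx(u_b)\circ y_b,\qquad u_b\in U_b.
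\end{align*}
If $\sum_bu_b=0$, then the $u_b$ are the columns of a member of $R$, and the right hand side is $0$ by \eqref{eq:relations}. So $z$ is well defined and linear. Extend it linearly to $\Fq^n$, and put $\iota(u)=(x(u),z(u))\in X\times Z$.

The map $\iota$ is injective, and $\iota(u)=(x(u),x(u)\circ y_b)$ for $u\in U_b$. Thus $\iota(U_b)$ lies in the component $S_{y_b}$ of the spread \eqref{eq:spread}. These components are distinct because the $y_b$ are distinct.
\end{proof}

Note that if the $U_b$ cover $\Fq^n$, then each $U_b$ is the full preimage of its component. We can always reach this situation by adding one-dimensional subspaces to the family. So every finite translation net is induced on a subspace by some of the parallel classes of a finite semifield plane, and its translations extend to translations of that plane.

\begin{theorem}\label{thm:plane}
Let $\Pi$ be a partial plane having $v\geq2$ points and lines in total, and let $d$ be a power of $2$ with $d>4v^6\,2^{v(v-1)/2}$. Then, for every prime power $q$, $\Pi$ can be embedded in a semifield plane of order $q^d$.
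\end{theorem}

\begin{proof}
Place a new point on each line of $\Pi$ which has no points. Then join each pair of points not yet on a common line by a new line of size two. It suffices to embed the enlarged partial plane. Label its points by $[n]$ and call its lines $\ell_0,\dots,\ell_{s-1}$, so that $1\leq n\leq v$ and $1\leq s\leq v+\binom v2\leq v^2$.

Let $U_b$ consist of the vectors of $\Fq^n$ which are supported on $\ell_b$ and whose coordinates sum to zero. Two lines share at most one point, so the $U_b$ form a partial spread. Moreover
\begin{align*}
\sum_b\dim U_b=\sum_b(|\ell_b|-1)\leq\sum_b\binom{|\ell_b|}{2}=\binom n2.
\end{align*}
Theorem \ref{thm:spread} therefore gives an injective linear map $\iota$, and distinct components $S_{y_b}\supseteq\iota(U_b)$ of a semifield spread of $\Fq^{2d}$.

Send the point $a$ to $\iota(e_a)$, and send the line $\ell_b$ to $\iota(e_c)+S_{y_b}$, where $c$ is any point of $\ell_b$. If $a\in\ell_b$, then $e_a-e_c\in U_b$. Hence the image of $\ell_b$ does not depend on $c$, and incidence is preserved. Both maps are injective. Finally suppose that $a\notin\ell_b$, and let $\ell_{b'}$ be the line joining $a$ to $c$. Then $b'\neq b$, and $\iota(e_a-e_c)$ is a non-zero vector of $S_{y_{b'}}$. It is therefore not in $S_{y_b}$, so non-incidence is preserved.
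\end{proof}

No embedding theorem for translation planes can have polynomial order. To see this, recall that the points and lines of a projective translation plane of order $p^d$, with $p$ prime, can be represented by subspaces of $\mathbb{F}_p^{2d+1}$, with inclusion as incidence \cite{BB}. If $p^d\leq2^\lambda$, there are at most $p^{(2d+1)^2}\leq2^{9\lambda^2}$ such subspaces. Hence at most $2^{\lambda+18w\lambda^2}\leq 2^{19w\lambda^2}$ labelled partial planes with $w$ points and $w$ lines embed in translation planes of order at most $2^\lambda$. On the other hand, if $w=t^2+t+1$ with $t$ a prime power, then deleting incidences from a plane of order $t$ produces more than $2^{w^{3/2}}$ such partial planes. One of them must therefore require order greater than $2^{w^{1/4}/5}$.

We finish by returning to latin squares.

\begin{corollary}\label{cor:mols}
For all $n$ and $k$ there is an integer $d$ with the following property. For every prime power $q$, any $k$ mutually orthogonal partial latin squares of order $n$ can be embedded in a complete set of mutually orthogonal latin squares of order $q^d$.
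\end{corollary}

\begin{proof}
Let the squares be $P_1,\dots,P_k$. Give each filled cell $k+2$ coordinates, indexed by $[k+2]$: its row, its column and its symbols in $P_1,\dots,P_k$. Two distinct cells agree in at most one coordinate. Define a partial plane whose points are the filled cells together with $\infty_0,\dots,\infty_{k+1}$, and whose lines are as follows.
\begin{itemize}
\item[-] The line $\ell_\infty$ consists of $\infty_0,\dots,\infty_{k+1}$.
\item[-] For $i\in[k+2]$ and $a\in[n]$, the line $\ell_{i,a}$ consists of $\infty_i$ and the cells whose coordinate $i$ equals $a$.
\end{itemize}
Its size is bounded in terms of $n$ and $k$. By Theorem \ref{thm:plane} we may regard it as part of a projective plane of order $N=q^d$, where $d$ depends only on $n$ and $k$.

Name the remaining points of $\ell_\infty$ as $\infty_{k+2},\dots,\infty_N$. For each $i$, label the $N$ lines through $\infty_i$ other than $\ell_\infty$ by $[N]$, giving $\ell_{i,a}$ the label $a$. For $1\leq j\leq N-1$ define an array $L_j$ as follows. To fill cell $(a,b)$, intersect line $a$ through $\infty_0$ with line $b$ through $\infty_1$, and enter the label of the line joining this point to $\infty_{j+1}$.

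Two labelled lines through different points of $\ell_\infty$ meet in exactly one point, and this point is not on $\ell_\infty$. So $L_1,\dots,L_{N-1}$ are mutually orthogonal latin squares. By the choice of labels, $L_j$ contains $P_j$ for $1\leq j\leq k$.
\end{proof}

\end{document}
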